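\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Polarized endomorphisms and Calabi--Yau type]{A short proof that surfaces and Mori dream spaces with polarized endomorphisms are of Calabi--Yau type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Broustet and Gongyo that a normal projective surface or a Mori dream space with a non-trivial polarized endomorphism is of Calabi--Yau type. We run no minimal model program and assume no earlier result on endomorphisms.
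\end{abstract}

\maketitle

\section{Introduction}

All varieties in this note are defined over $\C$. Broustet and Gongyo proposed the following conjecture in \cite{BG}:

\begin{conj}\label{conj}
A normal projective variety with a non-trivial polarized endomorphism is of Calabi--Yau type.
\end{conj}

They proved it for Mori dream spaces and for surfaces. Their proof starts from the log canonicity theorems of Wahl \cite{W} and Broustet--H\"oring \cite{BH}, the second of which rests on the existence of lc modifications. For Mori dream spaces they run an equivariant $(-K_X)$-MMP and argue as in \cite{GOST}. For surfaces they go through the outcomes of an equivariant MMP, using the density of periodic points, the canonical bundle formula, the structure of non-rational lc del Pezzo surfaces, and the finite generation of Cox rings of rational surfaces with big anti-canonical divisor.

The conjecture was later proved for smooth rationally connected varieties \cite{Y2} and for classes of threefolds \cite{M2}, \cite{CZ}. Recently Yoshikawa \cite{Y3} proved it for all $\Q$-Gorenstein varieties. He also takes log canonicity as an input. He then constructs eigenvaluations by minimizing volumes, extracts them equivariantly, and concludes by inversion of adjunction and induction on the dimension.

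The purpose of this note is to give a direct proof of the original theorem:

\begin{thm}[Theorems \ref{thm:mds} and \ref{thm:surface}; {\cite[Theorem 1.3]{BG}}]\label{main}
Suppose that $X$ has a non-trivial polarized endomorphism and is either a Mori dream space or a normal projective surface. Then $X$ is of Calabi--Yau type: some effective $\Q$-divisor $\Delta$ with $K_X+\Delta\sim_\Q0$ makes $(X,\Delta)$ log canonical.
\end{thm}

Both cases follow from one statement, valid on every normal projective variety with such an endomorphism $f$ (Proposition \ref{key}). Let $S$ be the sum of the prime divisors of which no multiple moves. Then $-(K_X+S)$ is movable, and along any \emph{one} divisor over $X$ there are anti-canonical $\Q$-divisors $\Delta\geq S$ arbitrarily close to being log canonical. To pass from one divisor to all of them, we use finite generation on a Mori dream space, and Zariski's theorem on isolated base points on a surface.

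The closest earlier work is \cite[Section 3]{Y3}. The operator $P=f_*/\deg f$ and the discrepancy formula of Lemma \ref{lem:norm} are used there (see also \cite[Lemma 1.1]{FG}). So is the corrected geometric series of Proposition \ref{key}, up to numerical equivalence. Three observations let us do without the rest of \cite{Y3} in our two cases. First, an arbitrary pair becomes sub lc after subtracting an ample divisor, and $P$ shrinks that divisor to zero. This replaces the log canonicity theorems. Second, $P$ is invertible and contracting on the whole rational class group, so no abundance theorem is needed. Third, this invertibility forces $S$ to be totally invariant, which replaces the case analysis for surfaces. We do not recover Yoshikawa's general theorem.

Besides standard facts on divisors, resolutions and Hodge theory, we quote only Theorems \ref{thm:num}, \ref{thm:zariski} and \ref{thm:hk}. None of them concerns endomorphisms.

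\section{Preliminaries}

We fix the terminology, recall two classical theorems, and prove four lemmas on the operator $P$. A $\Q$-divisor is a Weil $\Q$-divisor, and resolutions are projective. Let $X$ be a normal projective variety of dimension $n\geq 1$. We fix a non-zero rational $n$-form $\eta$ and put $K_Y=\dv_Y\eta$ on every normal birational model $Y$ of $X$.

\begin{defi}
A surjective morphism $f\colon X\to X$ is a \emph{polarized endomorphism} if $f^*H\sim qH$ for an ample Cartier divisor $H$ and an integer $q\geq1$. It is \emph{non-trivial} unless it is an isomorphism.
\end{defi}

\begin{defi}
Let $\Delta$ be a $\Q$-divisor with $K_X+\Delta$ $\Q$-Cartier. For a resolution $\pi\colon Y\to X$ and a prime divisor $E\subset Y$, define $\Delta_Y$ and the \emph{log discrepancy} $A(E,\Delta)$ by
$$K_Y+\Delta_Y=\pi^*(K_X+\Delta),\qquad A(E,\Delta)=1-\coeff_E\Delta_Y.$$
The pair $(X,\Delta)$ is \emph{sub lc} if $A(E,\Delta)\geq0$ for all $Y$ and $E$, and \emph{lc} if in addition $\Delta\geq0$. The variety $X$ is of \emph{Calabi--Yau type} if there is an lc pair $(X,\Delta)$ with $K_X+\Delta\sim_\Q0$.
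\end{defi}

A pair is sub lc as soon as, on one resolution, either $\Delta_Y\leq0$, or $\Delta_Y$ has simple normal crossing support and coefficients at most one \cite[Section 2.3]{KM}.

When $X$ is a surface, every $\Q$-divisor $D$ has a \emph{Mumford pull-back} $\pi^*D$. This is the $\Q$-divisor on $Y$ which pushes forward to $D$ and has degree zero on all exceptional curves. It is linear in $D$, effective when $D$ is, and equal to the usual pull-back when $D$ is $\Q$-Cartier. The next two theorems are used only in Section \ref{sec:surfaces}.

\begin{thm}[{numerically lc implies lc; \cite[Section 4.1]{KM}, \cite[Proposition 3.5]{F}}]\label{thm:num}
Let $S$ be a reduced divisor, possibly zero, on a normal surface $X$. Suppose that $\pi^*(K_X+S)-K_Y$ has coefficients at most one for every resolution $\pi\colon Y\to X$. Then $K_X+S$ is $\Q$-Cartier and $(X,S)$ is lc.
\end{thm}

\begin{thm}[{\cite[Theorem 6.2]{Z}, \cite[Remark 2.1.32]{L}}]\label{thm:zariski}
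A Cartier divisor on a normal projective surface whose complete linear system has a finite base locus is semi-ample.
\end{thm}

From now on $f\colon X\to X$ is a non-trivial polarized endomorphism with $f^*H\sim qH$. It is finite of degree $d=q^n$, so $q\geq2$. Let $e_C$ be its ramification index along a prime divisor $C$, and put $R=\sum_C(e_C-1)C$. Thus $\dv f^*\eta=f^*K_X+R$. For a $\Q$-divisor $D$ we put
$$PD=\frac1d f_*D,\qquad TD=P(D+R),\qquad \deg D=D\cdot H^{n-1}.$$
Both $P$ and $f^*$ preserve effectivity and $\Q$-linear equivalence. The projection formula gives
\begin{equation}\label{eq:P}
Pf^*D=D,\qquad PH\sim_\Q \frac1qH,\qquad \deg PD=\frac1q\deg D.
\end{equation}
A Cartier divisor is principal near any finite set, hence on $f^{-1}(U)$ for a small neighbourhood $U$ of any given point. Since $f_*\dv\varphi=\dv\Nm\varphi$, where $\Nm$ is the norm of the field extension defined by $f$, the operator $P$ preserves $\Q$-Cartier divisors. Finally,
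\begin{equation}\label{eq:T}
K_X+T\Delta=P(\dv f^*\eta+\Delta)\sim_\Q P(K_X+\Delta).
\end{equation}
In particular $K_X+T\Delta$ is $\Q$-Cartier whenever $K_X+\Delta$ is.

\begin{lem}\label{lem:decay}
Let $G\in|lH|$ for some $l\geq1$, and let $\pi\colon Y\to X$ be a resolution. If $D_k$ are $\Q$-divisors on $Y$ with $0\leq D_k\leq\pi^*P^kG$, then their coefficients and their classes in $N^1(Y)_\R$ tend to zero as $k\to\infty$.
\end{lem}

\begin{proof}
For an ample Cartier divisor $B$ on $Y$, \eqref{eq:P} gives
$$D_k\cdot B^{n-1}\leq q^{-k}\,\pi^*G\cdot B^{n-1}.$$
The left side bounds every coefficient of $D_k$. Up to a constant it also bounds the norm of the class of $D_k$, because $B^{n-1}$ is positive on non-zero pseudo-effective classes.
\end{proof}

\begin{lem}[{cf.~\cite[Lemma 1.1]{FG}, \cite[Lemma 3.3]{Y3}}]\label{lem:norm}
If $(X,\Delta)$ is sub lc, then so is $(X,T\Delta)$.
\end{lem}

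\begin{proof}
Let $E$ be a prime divisor on a resolution $Y$ of the target of $f$. The normalization of $Y$ in the field extension defined by $f$ is a birational model of the source. Let $F_i$ be its prime divisors above $E$, with ramification indices $e_i$ and residue degrees $r_i$. We have the usual formulas
$$\sum_ie_ir_i=d,\qquad \ord_E\Nm\varphi=\sum_ir_i\ord_{F_i}\varphi,$$
$$1+\ord_{F_i}f^*\eta=e_i(1+\ord_E\eta).$$
Choose an open set $U\subset X$ meeting the image of $E$ such that $\dv f^*\eta+\Delta=\frac1m\dv\varphi$ on $f^{-1}(U)$, for some $m\geq1$ and some rational function $\varphi$. By \eqref{eq:T}, $K_X+T\Delta=\frac1{md}\dv\Nm\varphi$ on $U$. Therefore
\begin{align*}
A(E,T\Delta)&=1+\ord_E\eta-\frac1{md}\ord_E\Nm\varphi\\
&=\sum_i\frac{r_i}d\Bigl(1+\ord_{F_i}f^*\eta-\frac1m\ord_{F_i}\varphi\Bigr)\\
&=\sum_i\frac{r_i}dA(F_i,\Delta)\geq0.\qedhere
\end{align*}
\end{proof}

The next lemma assumes nothing about the singularities of the pair.

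\begin{lem}\label{lem:limit}
If $K_X+\Delta$ is $\Q$-Cartier, then $\liminf_{k}A(E,T^k\Delta)\geq0$ for every prime divisor $E$ on a resolution $\pi\colon Y\to X$.
\end{lem}

\begin{proof}
Choose $G\in|lH|$ with $\pi^*G\geq\Delta_Y$, for instance a large multiple of a hypersurface section containing $\pi(\Supp\Delta_Y)$. Then $(X,\Delta-G)$ is sub lc. Since $T^k(\Delta-G)=T^k\Delta-P^kG$, Lemma \ref{lem:norm} gives
$$A(E,T^k\Delta)\geq-\coeff_E\pi^*P^kG.$$
The right side tends to zero by Lemma \ref{lem:decay}.
\end{proof}

\begin{rem}
If $K_X$ is $\Q$-Cartier, take $\Delta=0$. As $T^k0$ is effective, we have $A(E,0)\geq A(E,T^k0)$, so $X$ is lc. This reproves the theorem of \cite{BH} mentioned in the introduction.
\end{rem}

The last lemma is a version of \cite[Lemma 2.1]{NZ} for the class group. The computation on $H^1$ in its proof is due to Serre \cite{S}.

\begin{lem}\label{lem:class}
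On $V=\Cl(X)\otimes\Q$, the operator $P$ is bijective with inverse $f^*$. It is annihilated by a monic polynomial $\chi\in\Q[t]$ whose roots all have modulus less than one.
\end{lem}

\begin{proof}
Fix a resolution $\pi\colon Y\to X$, and let $V_0\subset V$ be the span of $\pi_*\Pic^0(Y)$. We treat $V_0$ and $V/V_0$ in turn.

Resolving the rational self-map of $Y$ induced by $f$, we get a smooth projective variety $Z$ and morphisms $\mu,\nu\colon Z\to Y$ with $\mu$ birational and $\pi\nu=f\pi\mu$. The operator $u=(\mu^*)^{-1}\nu^*$ acts on the Hodge structure $H^1(Y,\Z)$ and on $\Pic^0(Y)$. On the latter we have $\pi_*u=f^*\pi_*$, as one sees after removing subsets of codimension at least two from $X$.

Let $\alpha\neq0$ be a holomorphic $1$-form on $Y$ with $\nu^*\alpha=\lambda\mu^*\alpha$. Represent $c_1(\pi^*H)$ by a multiple $\omega$ of a pulled-back Fubini--Study form. Then $I=\int_Y\sqrt{-1}\,\alpha\wedge\bar\alpha\wedge\omega^{n-1}$ is positive. Since $\nu^*[\omega]=q\mu^*[\omega]$,
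$$q^nI=\int_Z\nu^*\bigl(\sqrt{-1}\,\alpha\wedge\bar\alpha\wedge\omega^{n-1}\bigr)=|\lambda|^2q^{n-1}I.$$
By the Hodge decomposition, all roots of the characteristic polynomial of $u$ on $H^1(Y,\Z)$ thus have modulus $\sqrt q$. This polynomial annihilates $u$ on $\Pic^0(Y)$, hence $f^*$ on $V_0$. So $f^*$ is bijective on $V_0$. By \eqref{eq:P} its inverse is $P|_{V_0}$, which is therefore annihilated by a rational polynomial with roots of modulus $1/\sqrt q$.

The space $V/V_0$ is a quotient of $N^1(Y)_\Q$ via $\pi_*$, so it has finite dimension. On it $P$ is surjective by \eqref{eq:P}, hence bijective. Given an effective divisor $D$ on $X$, choose $G\in|lH|$ with $G\geq D$. Lemma \ref{lem:decay} applies to the strict transforms of $P^kD$, and shows that $P^kD\to0$ in $(V/V_0)\otimes\R$. Effective divisors span this space, so all eigenvalues of $P$ on it have modulus less than one.

It follows that $P$ is bijective on $V$, and its inverse is $f^*$ by \eqref{eq:P}. For $\chi$ we take the product of the polynomial found for $P|_{V_0}$, made monic, and the characteristic polynomial of $P$ on $V/V_0$.
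\end{proof}

\section{Anti-canonical divisors}

In this section $X$ is still an arbitrary normal projective variety with a non-trivial polarized endomorphism $f$.

\begin{defi}
A prime divisor $C$ on $X$ is \emph{rigid} if it is the only effective $\Q$-divisor $\Q$-linearly equivalent to $C$. A $\Q$-divisor $M$ is \emph{movable} if, for some $m\geq1$, the divisor $mM$ is integral and $|mM|$ is non-empty and has no fixed component.
\end{defi}

A non-rigid prime divisor $C$ is movable. Indeed, let $aC+D\neq C$ be an effective $\Q$-divisor equivalent to $C$, where $D$ does not contain $C$. Comparing degrees gives $a<1$, and so $C\sim_\Q D/(1-a)$. Hence every effective $\Q$-divisor without rigid components is movable.

The counting argument in the next proof follows Nakayama's treatment of negative curves on smooth surfaces \cite{N}.

\begin{lem}\label{lem:rigid}
There are only finitely many rigid prime divisors. A prime divisor $C$ is rigid if and only if $f(C)$ is.
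\end{lem}

\begin{proof}
Let $C$ be rigid. Lemma \ref{lem:class} gives $f^*PC\sim_\Q C$, and so $f^*PC=C$. Thus $C$ is the only prime divisor mapping onto $f(C)$, and $f^*f(C)=e_CC$. If $D\sim_\Q f(C)$ is effective, rigidity gives $f^*D=f^*f(C)$, whence $D=f(C)$. So $f$ maps the set of rigid divisors injectively to itself.

By \eqref{eq:P} we have $f(C)=e_CPC$ and $\deg f(C)=(e_C/q)\deg C$. Thus the degree drops unless $C$ is a component of $R$. Degrees are positive integers, so $f^k(C)$ is a component of $R$ for infinitely many $k$. Some component then occurs twice, and by injectivity $C$ lies on a periodic cycle through it. There are finitely many such cycles. Hence the rigid divisors form a finite set, which $f$ permutes.

Finally, let $C'$ be a prime divisor with $f(C')$ rigid. Then $f(C')=f(C)$ for some rigid $C$, and $C'=C$ by the first paragraph.
\end{proof}

\begin{prop}\label{key}
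Let $S$ be the sum of the rigid prime divisors of $X$.
\begin{enumerate}
\item The divisor $-(K_X+S)$ is movable.
\item For every prime divisor $E$ on a resolution $Y$ of $X$ and every $\varepsilon>0$, there is a $\Q$-divisor $\Delta\geq S$ with $K_X+\Delta\sim_\Q0$ and $\coeff_E\Delta_Y<1+\varepsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma \ref{lem:rigid} we have $f^*S=\sum_{C\subset S}e_CC$. Hence
$$R':=R+S-f^*S=\sum_{C\not\subset S}(e_C-1)C$$
is effective and has no rigid component. By the same lemma, this remains true for every $P^kR'$. Put $L=-(K_X+S)$. The ramification formula reads $f^*L-L\sim R'$, so
$$(1-P)L\sim_\Q PR'.$$

Let $\chi$ be as in Lemma \ref{lem:class}, and let $r$ be its degree. In the finite-dimensional algebra $\Q[t]/(\chi)$, the element $1-t$ is invertible and $t^k\to0$. So for some large $k\geq r$ we can write $t^k(1-t)^{-1}=\sum_{j=0}^{r-1}c_jt^j$ in this algebra, with $c_j\in\Q$ and $|c_j|<1$. The polynomial
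$$g(t)=\sum_{j=0}^{k-1}t^j+\sum_{j=0}^{r-1}c_jt^j$$
has non-negative coefficients, and $(1-t)g(t)\equiv1 \pmod\chi$. Therefore
$$L\sim_\Q g(P)(1-P)L\sim_\Q M:=g(P)PR'.$$
The $\Q$-divisor $M$ is effective and has no rigid component, so $L$ is movable.

(2) The divisor $\Delta=S+M$ satisfies $K_X+\Delta\sim_\Q0$ and $\Delta\geq S$. The operator $T$ preserves the first condition by \eqref{eq:T}. It preserves the second because
$$T\Delta\geq P(S+R)=P(f^*S+R')\geq S.$$
By Lemma \ref{lem:limit}, the divisor $T^k(S+M)$ has all the required properties for $k\gg0$.
\end{proof}

In particular $-K_X$ is $\Q$-linearly equivalent to an effective divisor. For the numerical version of this fact, see \cite[Theorem 1.5]{M1}.

\section{Mori dream space case}

As in \cite{BG}, a Mori dream space is understood in the sense of \cite[Definition 1.10]{HK}; in particular it is normal, projective and $\Q$-factorial. We need only one further property.

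\begin{thm}[{\cite[Proposition 2.9]{HK}}]\label{thm:hk}
The Cox ring of a Mori dream space is finitely generated. Consequently, so is the section ring of every Cartier divisor on it.
\end{thm}

\begin{thm}\label{thm:mds}
Let $X$ be a normal projective variety with a non-trivial polarized endomorphism. Suppose that $\bigoplus_{j\geq0}H^0(X,\mathcal O_X(-jmK_X))$ is finitely generated for some $m\geq1$, as is the case for a Mori dream space. Then $X$ is of Calabi--Yau type.
\end{thm}

\begin{proof}
Put $W_j=H^0(X,\mathcal O_X(-jmK_X))\subset\C(X)$. Replacing $m$ by a multiple, we may assume that the ring is generated by $W_1$. The effective $\Q$-divisors $\Delta$ with $K_X+\Delta\sim_\Q0$ are exactly the divisors
$$\Delta^\varphi=\frac1{jm}\dv_X\varphi-K_X,\qquad j\geq1,\quad 0\neq\varphi\in W_j.$$
Such divisors exist by Proposition \ref{key}, so $W_1\neq0$.

Choose a resolution $Y$ of $X$ on which
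$$\dv_Y\varphi=F+N_\varphi\qquad(0\neq\varphi\in W_1),$$
where $F$ is a fixed divisor, not necessarily effective, and the $N_\varphi$ form a base point free linear system. Blowing up further, we may assume that $\Gamma=\frac1mF-K_Y$ has simple normal crossing support.

A non-zero $\varphi\in W_j$ is a sum of products of $j$ elements of $W_1$. Hence $\dv_Y\varphi\geq jF$, and
$$(\Delta^\varphi)_Y=\frac1{jm}\dv_Y\varphi-K_Y\geq\Gamma.$$
By Proposition \ref{key}\,(2), every coefficient of $\Gamma$ is at most one. Now take a general $\varphi\in W_1$. By Bertini's theorem, $(\Delta^\varphi)_Y=\Gamma+\frac1mN_\varphi$ has simple normal crossing support and coefficients at most one. Thus $(X,\Delta^\varphi)$ is lc.
\end{proof}

\section{\'Etale in codimension one case}

This case is not needed for Theorem \ref{main}, but it follows at once from our lemmas; compare \cite[Section 4]{BG} and \cite{Y1}.

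\begin{prop}
If a normal projective variety $X$ has a non-trivial polarized endomorphism which is \'etale in codimension one, then $K_X\sim_\Q0$ and $X$ is lc.
\end{prop}

\begin{proof}
Here $R=0$, so $T0=0$, and $(1-P)K_X\sim_\Q0$ by \eqref{eq:T}. Since $\chi(1)\neq0$, Lemma \ref{lem:class} gives $K_X\sim_\Q0$. Now apply Lemma \ref{lem:limit} to $\Delta=0$.
\end{proof}

\section{Surfaces}\label{sec:surfaces}

The following theorem completes the proof of Theorem \ref{main}.

\begin{thm}\label{thm:surface}
Let $X$ be a normal projective surface with a non-trivial polarized endomorphism, and let $S$ be the sum of its rigid curves. Then $(X,S)$ is lc and $-(K_X+S)$ is semi-ample. In particular, $X$ is of Calabi--Yau type.
\end{thm}

\begin{proof}
Let $\pi\colon Y\to X$ be any resolution, and put $S_Y=\pi^*(K_X+S)-K_Y$, using the Mumford pull-back. If $\Delta\geq S$ and $K_X+\Delta\sim_\Q0$, then
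$$\Delta_Y-S_Y=\pi^*(\Delta-S)\geq0.$$
By Proposition \ref{key}\,(2), every coefficient of $S_Y$ is at most one. So $K_X+S$ is $\Q$-Cartier and $(X,S)$ is lc, by Theorem \ref{thm:num}.

By Proposition \ref{key}\,(1), some Cartier multiple of $-(K_X+S)$ has no fixed curve, and hence has a finite base locus. It is semi-ample by Theorem \ref{thm:zariski}.

Let $N$ be a general member of a base point free system $|{-m}(K_X+S)|$, and put $\Delta=S+\frac1mN$. Then $K_X+\Delta\sim_\Q0$. Bertini's theorem on a log resolution of $(X,S)$ shows that $(X,\Delta)$ is lc.
\end{proof}

\end{document}
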